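\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\SPoA}{\mathrm{SPoA}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Lookahead in sequential scheduling games:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Chen and Xu stated two bounds on the sequential price of anarchy (SPoA) of
scheduling $n$ selfish jobs with $k$-lookahead on unrelated machines:
$O(2^k\min\{mk,n\})$ for $m$ machines and $O(k^2)$ for two machines.
We prove the first in the stronger form $\SPoA\le 2^k\min\{m,n\}$, by one short
induction that uses no earlier result.

The second bound is false when, as in the definition of the SPoA, the worst
equilibrium is taken. We give two-machine instances with
$\SPoA\ge 2^{\lfloor k/74\rfloor}$. They also refute the published linear bound
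for perfectly rational players on which the $O(k^2)$ bound was based.
Hence $\SPoA=2^{\Theta(k)}$ for every fixed $m\ge2$.
The instances use ties, and the case without ties remains open.
\end{abstract}

\section{Introduction}

Finding an equilibrium move in a long sequential game can be computationally
hard. It is therefore natural to ask how good the outcome is when each player
looks only a few moves ahead. We revisit the answer that Chen and Xu~\cite{CX}
gave for machine scheduling.

\paragraph{Sequential scheduling game.}
Jobs arrive in a fixed order, and each selects one of $m$ unrelated machines.
A job pays the final load of its machine. A job with \emph{$k$-lookahead} acts as
if the game ended after its next $k$ successors. The \emph{sequential price of
anarchy} (SPoA) of Paes Leme, Syrgkanis and Tardos~\cite{LST} measures the worst
resulting makespan against the optimum.

\paragraph{The curse of rationality.}
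The main theorem of~\cite{CX} (Theorem~2 there) states that
\[
 \text{(I)}\quad \SPoA=O(2^k\min\{mk,n\})\ \text{ for $m$ machines},\qquad
 \text{(II)}\quad \SPoA=O(k^2)\ \text{ for two machines}.
\]
Its proof uses a lemma that reduces both claims to games of $k$ perfectly
rational players. It then imports bounds for those games, from~\cite{LST,BFMM}
for~(I) and from~\cite[Theorem~4]{CGMMP} for~(II).

\paragraph{Our contributions.}
We prove (I) and disprove (II); see Table~\ref{tab:results}.
All proofs are self-contained.
\begin{enumerate}
\item For $1$-lookahead, a one-step invariant gives $\SPoA\le m$
(Section~\ref{sec:one}). It replaces the long block decomposition used
in~\cite{CX} for $m=2$.
\item For $k$-lookahead, $\SPoA\le2^k\min\{m,n\}$ (Section~\ref{sec:k}).
One induction replaces the reduction lemma and both imported bounds, and it
saves a factor $k$ in the term $mk$. This section is the whole proof of~(I) and
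does not depend on Sections~\ref{sec:one} and~\ref{sec:two}.
\item For two machines, $\SPoA\ge2^{\lfloor k/74\rfloor}$
(Section~\ref{sec:two}). So (II) is false, and the bound $2^{k+1}$ from item~2
is the correct replacement, up to the constant in the exponent. The instances
have at most $k+1$ jobs, so they also contradict the bound $\SPoA\le2(n-1)$
of~\cite[Theorem~4]{CGMMP}. That import is where the proof of (II) fails.
We do not identify the faulty step inside~\cite{CGMMP}.
\end{enumerate}

\begin{table}[h]
\centering
\caption{Bounds on the SPoA}\label{tab:results}
\begin{tabular}{l|c|c}
\hline
 & stated in~\cite{CX} & proved here\\ \hline
$1$-lookahead, $m$ machines & $O(m)$; exactly $2$ if $m=2$ & $\le m$; exactly $2$ if $m=2$\\
$k$-lookahead, $m$ machines & $O(2^k\min\{mk,n\})$ & $\le 2^k\min\{m,n\}$\\
$k$-lookahead, $2$ machines & $O(k^2)$ & between $2^{\lfloor k/74\rfloor}$ and $2^{k+1}$\\ \hline
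\end{tabular}
\end{table}

\paragraph{Further related work.}
For perfectly rational players, \cite{LST} proved $\SPoA\le m2^n$. Bil\`o et
al.~\cite{BFMM} improved this to $2^n$ and gave a lower bound $2^{\Omega(\sqrt n)}$
with a growing number of machines. The doubling recursion in
Lemma~\ref{lem:key} is the idea behind these upper bounds, and bounding a real
move by the cost that the player anticipates is the idea of~\cite[Lemma~2]{CX}.
We only merge the two and keep the weight of each job.

For two machines, Chen, Giessler, Mamageishvili, Mihal\'ak and
Penna~\cite{CGMMP} proved a lower bound $\Omega(n)$. From it we borrow the use of
jobs with one zero processing time, steered by history-dependent tie-breaking.
Supporting a play by a separate punishment for each deviator is a standard
device from repeated games~\cite{Abreu}. Lookahead in other games is studied
in~\cite{MTV,GS}.

\section{Preliminaries}

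\paragraph{Sequential scheduling game on unrelated machines.}
Job $j\in\{1,\dots,n\}$ needs time $p_{i,j}\ge0$ on machine $i\in\{1,\dots,m\}$.
The jobs choose machines in the order $1,\dots,n$, and each pays the final load
of the machine it chose. We also consider games that start from a vector $\D$ of
initial loads. The \emph{makespan} of $\D$ is $\|\D\|=\max_iD_i$.

A \emph{subgame-perfect equilibrium} (SPE) is any result of backward induction.
That is, we select an SPE of the subgame following each choice of the first job,
and let that job make a choice of least cost.

\paragraph{Players with $k$-lookahead.}
Job $j$ makes the first move of an SPE of the game that jobs
$j,\dots,\min\{j+k,n\}$ would play from the current loads.
If $k\ge n-1$, the play of any SPE of the whole game is such a play.

\paragraph{Inefficiency of equilibria.}
The SPoA is the supremum of $L_{\max}/OPT$ over all instances and all such plays.
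Here $L_{\max}$ is the makespan of the play and $OPT$ is the least makespan of
any schedule. Thus the worst equilibrium counts, as in~\cite{CX}, and ties may be
resolved differently after different histories, as
in~\cite[Definition~1]{CGMMP}.

\paragraph{Additional notation.}
Let $p_j=\min_ip_{i,j}$ and $P=\sum_jp_j$. Every schedule has total load at least
$P$ and uses at most $\min\{m,n\}$ machines, so
\begin{equation}\label{eq:opt}
 P\le\min\{m,n\}\cdot OPT .
\end{equation}

\section{Players with 1-lookahead}\label{sec:one}

We follow the makespan that would result if the next job were \emph{greedy},
that is, if it minimized the load of its machine just after its move.

\begin{lemma}\label{lem:one}
With $1$-lookahead on any number of machines, $L_{\max}\le P$.
\end{lemma}
\begin{proof}
Let $\D$ be the loads that job $j$ finds, and put
$G_j=\max\{\|\D\|,\ \min_i(D_i+p_{i,j})\}$. Then $G_1=p_1$, and $G_n=L_{\max}$
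because the last job is greedy. It suffices to show $G_{j+1}\le G_j+p_{j+1}$.

Let $g$ be a greedy choice for job $j$, and let $C$ be the cost that $j$
anticipates on $g$. Its actual choice has anticipated cost at most $C$, so the
loads $\D'$ after its actual move satisfy $\|\D'\|\le\max\{G_j,C\}$.

If $j$ expects that job $j+1$ would not follow it to $g$, then $C\le G_j$, and so
$G_{j+1}\le\|\D'\|+p_{j+1}\le G_j+p_{j+1}$.
Otherwise $C=D_g+p_{g,j}+p_{g,j+1}$ is the cost that $j+1$ greedily accepts at a
state of makespan $G_j$, so $C\le G_j+p_{j+1}$. Since $D'_g+p_{g,j+1}\le C$, we get
$G_{j+1}\le\max\{G_j,C\}\le G_j+p_{j+1}$. \qed
\end{proof}

\begin{theorem}
With $1$-lookahead, $\SPoA\le m$, and $\SPoA=2$ for two machines.
\end{theorem}
\begin{proof}
The upper bound follows from Lemma~\ref{lem:one} and~\eqref{eq:opt}.
For the lower bound, take the two jobs of~\cite{CX}, with times $(1+\epsilon,1)$
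and $(2,1+\epsilon)$. They choose machines $2$ and $1$ respectively, so
$L_{\max}=2$, while $OPT=1+\epsilon$. \qed
\end{proof}

\section{Players with $k$-lookahead}\label{sec:k}

The key lemma bounds the effect of a single equilibrium move.
Let $W(j,e)=\sum_{\ell=j}^{e}2^{\ell-j}p_\ell$. Then $W(e+1,e)=0$ and
$W(j,e)=p_j+2W(j+1,e)$.

\begin{lemma}\label{lem:key}
In every SPE of jobs $j,\dots,e$, from any initial loads $\D$, the move of job $j$
raises the makespan by at most $p_j+W(j+1,e)$, and the whole play raises it by at
most $W(j,e)$.
\end{lemma}
\begin{proof}
Use downward induction on $j$, starting from the empty game $j=e+1$.
If job $j$ took its fastest machine, the makespan would rise by at most $p_j$, and
then by at most $W(j+1,e)$. So its equilibrium cost is at most
$\|\D\|+p_j+W(j+1,e)$. The load of its machine just after its move is at most this
cost, and no other load changes. This is the first claim. The remaining jobs add
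at most $W(j+1,e)$, which gives the second. \qed
\end{proof}

\begin{theorem}\label{thm:upper}
With $k$-lookahead on $m$ unrelated machines, $\SPoA\le2^k\min\{m,n\}$.
\end{theorem}
\begin{proof}
Apply the first claim of Lemma~\ref{lem:key} to each job and the game that it
sees. With $p_\ell=0$ for $\ell>n$,
\[
 L_{\max}\le\sum_{j=1}^n\Bigl(p_j+\sum_{r=1}^k2^{r-1}p_{j+r}\Bigr)
 \le\bigl(1+(2^k-1)\bigr)P=2^kP .
\]
Now use~\eqref{eq:opt}. \qed
\end{proof}

\section{Players with $k$-lookahead on two machines: a lower bound}\label{sec:two}

We construct a game with $OPT=1$ that has an SPE of exponentially large makespan.
The idea is that a job cares only about its own machine. Suppose that a play can
end with machine~2 higher than machine~1 by $w$. Then a threat of cost $h$ can
induce jobs to join machine~1 in a play of makespan $h+w$, and that play serves as
a larger threat against earlier jobs. The last jobs of our game provide such
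endings for every power of two $w$, so $w$ can grow in proportion to~$h$.

\paragraph{Additional notation.}
We write a job as its pair of processing times. For a positive integer $q$, the
\emph{free jobs} of size $q$ are
\[
 A_q=(q,0),\qquad B_q=(0,q).
\]
A free job \emph{rests} if it takes the machine on which its time is $0$, and
\emph{jumps} otherwise. The only other job is $Z=(1,1)$, which plays last.
Sequences of jobs are written as words, in order of play.

Adding a constant to both initial loads changes no decision, so we allow negative
loads. We write $(a,b)\to(L_1,L_2)$ if the sequence in question has an SPE that
leads from loads $(a,b)$ to loads $(L_1,L_2)$.

To exhibit an SPE, we prescribe the choices of the first few jobs and continue
with an SPE of the others. For each prescribed job, we then give an SPE of the
subgame after its deviation in which it pays at least its prescribed cost.
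These subgames are disjoint, so the pieces form an SPE.

\begin{definition}
A sequence $S$ \emph{threatens machine $i$ at $(\alpha,\beta)$ on grid $u$} if,
for all $a,b\in u\Z$ with $a\ge-\alpha$ and $b\ge-\beta$, it has an SPE from
$(a,b)$ with $L_i\ge0$. It \emph{covers} $(\alpha,\beta)$ on grid $u$ if it
threatens both machines there.
\end{definition}

These properties remain true if we decrease $\alpha$ or $\beta$, or replace $u$ by
a multiple. They also survive when free jobs are put in front.

\begin{lemma}\label{lem:prefix}
Let $S$ threaten machine $i$ at $(\alpha,\beta)$ on grid $u$, and let $F$ be a
sequence of free jobs with sizes in $u\Z$.
\begin{enumerate}
\item[(a)] $FS$ threatens machine $i$ at $(\alpha,\beta)$ on grid $u$.
\item[(b)] Let $t\in u\Z$. If a job of $F$ finds loads in $u\Z$ that are at least
$(t-\alpha,t-\beta)$ and takes machine $i$, then it pays at least $t$ in some SPE
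of the remaining game.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) we may assume that $F$ is a single job. Both of its choices keep the loads
on the grid and at least $(-\alpha,-\beta)$. Select an SPE with $L_i\ge0$ in each
of the two subgames. Whichever the job prefers, $L_i\ge0$.
For (b), apply (a) to the later jobs of $F$ and shift the loads by $t$. \qed
\end{proof}

\paragraph{The last jobs.}
Define $T_1=Z$ and $T_{2w}=A_wB_wT_w$ for $w=1,2,4,\dots$.
For example, $T_4=A_2B_2A_1B_1Z$ has both $(0,4)\to(4,4)$ and $(0,4)\to(2,4)$.
In both plays $A_1$ and $Z$ take machine~1. They differ only in the choice
of~$A_2$, which pays $4$ either way.

\begin{lemma}\label{lem:tail}
Let $c$ be a power of two and $S=FT_c$, where $F$ is any sequence of free jobs.
The following hold for $S$, also with the machines exchanged.
\begin{enumerate}
\item[(a)] $S$ covers $(c,0)$ and $(1,1)$ on grid $1$.
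\item[(b)] $(-g,0)\to(0,0)$ for every integer $g$ with $1\le g\le c$.
\item[(c)] $(-1,-1)\to(-1,0)$, and $(-2w,0)\to(-w,0)$ for every
$w\in\{1,2,4,\dots\}$ with $2w\le c$.
\end{enumerate}
\end{lemma}
\begin{proof}
No argument below depends on the order of $A_w$ and $B_w$ in $T_{2w}$, so the
versions with the machines exchanged follow in the same way.
We first show by induction that $T_w$ satisfies
\begin{equation}\label{eq:fill}
 (-g,0)\to(\min\{w-g,0\},\,0)\qquad\text{for every integer } g\ge1 .
\end{equation}
In $T_1$, job $Z$ takes machine~1 and pays $1-g\le0$.
In $T_{2w}$, let $A_w$ jump exactly when $g>w$, let $B_w$ rest, and
apply~\eqref{eq:fill} to $T_w$. The outcome is $(\min\{2w-g,0\},0)$, so both jobs
pay at most $0$. A deviation to machine~2 costs at least $0$. The only other
deviation is a jump of $A_w$ when $g\le w$, and it costs at least $w-g\ge0$.
This proves~\eqref{eq:fill}.

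(a) Let $a\ge-c$ and $b\ge0$ be integers. Always $L_2\ge0$, and $L_1\ge0$ if
$a\ge0$. If $a<0$, then \eqref{eq:fill}, shifted by $b$, gives an SPE of $T_c$ with
$L_1=\min\{a+c,b\}\ge0$. So $T_c$ covers $(c,0)$, and by Lemma~\ref{lem:prefix}(a)
so does $S$. Likewise $S$ covers $(0,c)$.

For $(1,1)$, only the loads $(-1,-1)$ remain. Let all free jobs rest and let $Z$
take either machine. Every job pays at most $0$, and every deviation costs at
least $0$. This proves (a) and the first claim of (c).

(b) Let the jobs of $F$ rest and apply~\eqref{eq:fill} to $T_c$. Since $T_c$ covers
$(c,0)$, Lemma~\ref{lem:prefix}(b) makes any deviation in $F$ cost at least $0$.

(c) The sequence $S$ ends with $T_{2w}=A_wB_wT_w$. From $(-2w,0)$, let all jobs
before $T_w$ rest. By~\eqref{eq:fill} the play ends at $(-w,0)$, so they all pay at
most $0$. Each of them can be made to pay at least $0$ for a jump.
For a job before $T_{2w}$, this holds because $T_{2w}$ covers $(2w,0)$.
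A jump of $A_w$ leads to $(-w,0)$, and $B_wT_w$ covers $(w,0)$.
A jump of $B_w$ costs at least $w$. \qed
\end{proof}

\paragraph{Raising the threat.}
The next lemma enlarges the covered region using $24$ more jobs.

\begin{lemma}\label{lem:round}
Let $S=FT_c$ be as in Lemma~\ref{lem:tail}. Let either $d=w=1$, or $d=2w\le c$ with
$w\in\{1,2,4,\dots\}$. Let $u$ divide $w$, $\alpha$ and $\beta$, where
$0\le\alpha,\beta\le\min\{8u,c\}$. Suppose that $S$ covers $(\alpha-w,\beta-w)$.
All coverings here are on grid~$u$.
\begin{enumerate}
\item[(i)] If $S$ covers $(d,\beta)$, then $A_u^{16}B_u^{8}S$ covers $(\alpha,\beta)$.
\item[(ii)] If $S$ covers $(\alpha,d)$, then $B_u^{16}A_u^{8}S$ covers $(\alpha,\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (ii) is (i) with the machines exchanged, so we prove (i).
Put $\delta=1$ if $d=1$ (in which case $u=1$), and $\delta=0$ otherwise.
By Lemma~\ref{lem:tail}(c), $S$ satisfies $(-d,-\delta)\to(-w,0)$.
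Throughout, $a,b\in u\Z$ are initial loads with $a\ge-\alpha$ and $b\ge-\beta$.

\smallskip\noindent
\emph{Step 1: $S'=A_u^8B_u^8S$ threatens machine~2 at $(\alpha,\beta)$.}
If $b\ge0$, there is nothing to prove. If $a\ge-d$, use the covering of $(d,\beta)$
and Lemma~\ref{lem:prefix}(a). So let $a<-d$ and $b<0$.
Let the first $(-d-a)/u$ copies of $A_u$ and the first $(-\delta-b)/u$ copies of
$B_u$ jump, and let the other copies rest. Both numbers are integers between $0$
and $8$. The loads become $(-d,-\delta)$, and $S$ ends the play at $(-w,0)$.
We check the sixteen jobs with Lemma~\ref{lem:prefix}(b).
\begin{itemize}
\item A jumping copy of $A_u$ pays $-w$ and finds loads at least $(-\alpha,-\beta)$.
Since $S$ covers $(\alpha-w,\beta-w)$, its deviation can be made to cost at least
$t=-w$.
\item Each of the other jobs pays at most $0$ and finds loads at least
$(-d,-\beta)$. Since $S$ covers $(d,\beta)$, its deviation can be made to cost at
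least $t=0$.
\end{itemize}
So this is the play of an SPE, and it has $L_2=0$.

\smallskip\noindent
\emph{Step 2: $A_u^8S'$ threatens both machines at $(\alpha,\beta)$.}
For machine~2, use Step~1 and Lemma~\ref{lem:prefix}(a). Consider machine~1.
If $a\ge0$, there is nothing to prove. If $b\ge0$, use Lemma~\ref{lem:tail}(a).
Otherwise let the first $-a/u\le8$ copies of $A_u$ jump. The loads become $(0,b)$
with $-c\le b\le-1$. By Lemma~\ref{lem:tail}(b), the remaining jobs have an SPE
that ends at $(0,0)$, so each of the jumping jobs pays $0$. If one of them
deviates, it is on machine~2. By Step~1 and Lemma~\ref{lem:prefix}(b), it can then
be made to pay at least $0$. So we have an SPE with $L_1=0$. \qed
\end{proof}

\begin{theorem}\label{thm:lower}
For every integer $s\ge0$ there is a game with two machines, $74s+53$ jobs and
$OPT=P=1$ that has an SPE of makespan at least $2^{s+1}$. Consequently, with
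$k$-lookahead on any number $m\ge2$ of machines, $\SPoA\ge2^{\lfloor k/74\rfloor}$.
\end{theorem}
\begin{proof}
Let $c=2^{s+2}$. Start with $T_c$, which has $2s+5$ jobs and covers $(1,1)$.
Apply Lemma~\ref{lem:round} as in Table~\ref{tab:rounds}: first rows 1 and 2, and
then rows 3, 4 and 5 for each $u=1,2,4,\dots,2^{s-1}$ in turn.

\begin{table}[h]
\centering
\caption{Applications of Lemma~\ref{lem:round}}\label{tab:rounds}
\begin{tabular}{c|c|c|c|c|c}
\hline
\ row\ & \ grid\ & \ part\ & $(d,w)$ & coverings needed & \ covering obtained\ \\ \hline
1 & $1$ & (i)  & $(1,1)$   & $(1,1)$, $(3,0)$     & $(4,1)$\\
2 & $1$ & (ii) & $(1,1)$   & $(4,1)$, $(3,1)$     & $(4,2)$\\ \hline
3 & $u$ & (i)  & $(4u,2u)$ & $(4u,2u)$, $(6u,0)$  & $(8u,2u)$\\
4 & $u$ & (ii) & $(2u,u)$  & $(8u,2u)$, $(7u,2u)$ & $(8u,3u)$\\
5 & $u$ & (ii) & $(2u,u)$  & $(8u,2u)$, $(7u,3u)$ & $(8u,4u)$\\ \hline
\end{tabular}
\end{table}

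The size conditions hold because $c\ge4$, and $8u\le c$ in rows 3--5.
Each covering that is needed follows from Lemma~\ref{lem:tail}(a) or from the
preceding application. In particular, the pair $(8u,4u)$ obtained in row~5 is the
pair that row~3 needs after $u$ is doubled.

The final sequence has $2s+5+24(3s+2)=74s+53$ jobs and covers $(2^{s+2},2^{s+1})$
on grid $2^s$. So from $(-2^{s+1},-2^{s+1})$ it has an SPE with $L_1\ge0$.
After a shift, this is an SPE from empty machines with $L_1\ge2^{s+1}$.
All jobs except $Z$ are free, so $OPT=P=1$.

The bound for $k$-lookahead is trivial if $k<74$. Otherwise take
$s=\lfloor k/74\rfloor-1$. The game then has fewer than $k$ jobs, so the play of
this SPE is a play with $k$-lookahead. If more jobs are wanted, put jobs $(0,0)$ in
front. If $m>2$, give every job, on each further machine, a time larger than the
sum of all times on machines 1 and 2. Then no deviation to a further machine is
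profitable, and $OPT$ is unchanged. \qed
\end{proof}

\section{Conclusion}

The $m$-machine bound of~\cite{CX} follows, in a sharper form, from one short
induction. The two-machine bound cannot be proved as stated:
by Theorems~\ref{thm:upper} and~\ref{thm:lower}, the SPoA with $k$-lookahead is
$2^{\Theta(k)}$ for every fixed $m\ge2$. In the same way, the SPoA of $n$ perfectly
rational players is $2^{\Theta(n)}$ already on two machines. We have not optimized
the constant $74$.

Our lower bound depends on how ties are resolved, as does the linear lower bound
of~\cite{CGMMP}. We neither prove nor refute a polynomial bound for two machines
under the additional assumption that no ties occur.

\begin{thebibliography}{9}
\bibitem{Abreu} D.~Abreu. On the theory of infinitely repeated games with
discounting. \emph{Econometrica} 56 (1988).
\bibitem{BFMM} V.~Bil\`o, M.~Flammini, G.~Monaco, L.~Moscardelli. Some anomalies of
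farsighted strategic behavior. \emph{Theory of Computing Systems} 56 (2015).
\bibitem{CGMMP} C.~Chen, P.~Giessler, A.~Mamageishvili, M.~Mihal\'ak, P.~Penna.
Sequential solutions in machine scheduling games. arXiv:1611.04159.
Cited in~\cite{CX} under Giessler's name.
\bibitem{CX} C.~Chen, Y.~Xu. The curse of rationality in sequential scheduling
games. arXiv:2009.03634 (2020).
\bibitem{GS} C.~Groenland, G.~Sch\"afer. The curse of ties in congestion games with
limited lookahead. arXiv:1804.07107 (2018).
\bibitem{MTV} V.~Mirrokni, N.~Thain, A.~Vetta. On the implications of lookahead
search in game playing. arXiv:1202.4134 (2012).
\bibitem{LST} R.~Paes Leme, V.~Syrgkanis, \'E.~Tardos. The curse of simultaneity.
In \emph{ITCS 2012}, pp.~60--67.
\end{thebibliography}

\end{document}
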